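\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Xpar}{\mathbb{X}_{\mathrm{par}}}
\newcommand{\Meq}{M^{eq}}
\newcommand{\Mr}{M^{eq}_{\mathrm{ref}}}
\newcommand{\xr}{x_{\mathrm{ref}}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\dM}{\underline{dM}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cobs}{\mathcal{C}}
\newcommand{\Rot}{\mathcal{J}}
\renewcommand{\Re}{\mathrm{Re}}

\title{Short proofs of uniqueness for coefficient identification\\ in the Bloch-Torrey equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
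\maketitle

\begin{abstract}
Kaltenbacher has given two main theorems on the recovery of spin density and relaxation rates in magnetic resonance imaging: local Lipschitz stability based on k-space sampling, and linearized uniqueness based on diffusion. We provide a short argument for each. (a) Rotating the magnetization along with the radio frequency pulses reduces the perturbation analysis to one Neumann series. (b) Subtracting time shifted experiments eliminates the spin-spin relaxation rate and leaves the recovery of an initial state. As printed, both theorems admit counterexamples, which we include. We therefore prove them in corrected form, with an exact criterion that we verify for generic reference data.
\end{abstract}

\section{Introduction}

Model based magnetic resonance imaging treats image formation as an inverse problem for the Bloch-Torrey equation \cite{Bloch,Torrey}. The unknowns are space dependent coefficients: the equilibrium magnetization $\Meq$, which is proportional to the spin density, and the relaxation rates $R_1$, $R_2^*$. The data are time traces of finitely many spatial averages, so uniqueness is sought within an ansatz space $\Xpar$.

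This problem was analyzed by Kaltenbacher \cite{K25}. We label the four theorems in Section~3 of the arXiv version K1--K4, in order of appearance. The main ones are K2, with its ODE companion K1, and K4, with its linear precursor K3.
\begin{itemize}
\item K2 asserts local Lipschitz stability of $(\Meq,R_1)$ for short pulses and nearly constant diffusion. Its proof combines a diagonalization of the pulse matrix, the method of characteristics in k-space, and Lipschitz differentiability of the parameter-to-state map. We need none of these. In a frame that turns with the pulses, their duration is a regular perturbation parameter, and one estimate handles it together with the nonlinearity and all model errors. The same proof covers K1, and also recovers $R_2^*$ in the presence of diffusion.
\item K4 asserts linearized uniqueness of $(\Meq,R_1,R_2^*)$ for a constant field gradient. Its proof evaluates Laplace transforms of inhomogeneous problems along shrinking contours. We cancel the inhomogeneities in the time domain, after which K3 applies directly.
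\end{itemize}

\emph{We do not prove K1, K2 and K4 literally as printed, because in that generality they are false}; see the appendix. What we prove is the following. In the setting of K1 and K2, stability holds whenever an explicit linear map on a finite dimensional space is injective, and for data in $L^q$, $q<\infty$, only then. The printed hypotheses imply the printed conclusions for almost every reference density and all but a discrete set of diffusion strengths (Theorem~\ref{thm:stab}, Remark~\ref{rem:generic}). In K4, the assertion on $(\Meq,R_1)$ holds without restriction. For $R_2^*$ we give the exact condition. We verify it for the reference states proposed in \cite{K25}, with positive density, up to countably many decay rates, and without exceptions if the gradient vanishes (Theorem~\ref{thm:lin}).

The tools are known ones. The change of frame is the toggling frame of magnetic resonance, cf.\ \cite{HW,VSG}, and the exact pulse rotation also serves as a splitting step in \cite{KMT}. For Lipschitz stability from an injective linearization in finite dimensions see, e.g., \cite{AS,Bourgeois}, and for generic injectivity by analytic dependence see, e.g., \cite{KS}. From \cite{K25} we take the algebraic elimination in the Bloch ODE case, the $2\times2$ systems in Section~\ref{sec:diff}, and the proof of Lemma~\ref{lem:init}, which goes back to \cite{JLPY}. All three are reproved here. The follow-up \cite{K26} studies linearized uniqueness for more general controls by eigenspace decomposition, at space-time separable reference states. It too expresses injectivity through the kernel of a reduced operator, and in its scalar model problem it weights the ansatz space with the reference state.

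After fixing the model in Subsection~\ref{sec:setting}, we derive the perturbation estimate in Section~\ref{sec:forward} and the two uniqueness theorems in Section~\ref{sec:uniq}. The counterexamples in the appendix are not used in the proofs.

\subsubsection*{Notation}
\begin{itemize}
\item As in \cite{K25}, $\vec r$ is the space variable and $x=(\Meq,R_1,R_2^*)$ is the unknown. It lies in $\X=L^2(\Omega;\R)\times L^\infty(\Omega;\R)\times L^\infty(\Omega;\C)$. Its increments are written $h=(h_0,h_1,h_2)$, and $\mathcal B_\rho$ denotes a closed ball in $\X$.
\item $\Xpar$ is a real-linear subspace of $L^\infty(\Omega;\C)$, and $L^q(Z)$ abbreviates $L^q(0,T;Z)$.
\item The Gram determinant of a real-linear map $\Lambda$ from a finite dimensional space into $L^2$ is $\det(\Re\langle\Lambda b_k,\Lambda b_l\rangle)_{k,l}$, for a fixed basis $(b_k)$. It is nonzero exactly when $\Lambda$ is injective.
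\end{itemize}

\subsection{Problem setting}\label{sec:setting}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $T<\infty$. In the frame rotating at the Larmor frequency, the magnetization $M=(M_\perp,M_z)\in\C\times\R\cong\R^3$ obeys the \textbf{PDE model}
\begin{equation}\label{BT}
\partial_tM+\vec v\cdot\nabla M-\nabla\cdot(D\nabla M)+B_xM=\Rot[\gamma c^+p]M+R_1\Meq\mathbf e,
\qquad M(0)=\Meq\mathbf e,
\end{equation}
with homogeneous Dirichlet conditions, where $\mathbf e=(0,1)$ and
\[
B_xM=\bigl((R_2^*+i\gamma\,\vec r\cdot\vec G(t))M_\perp,\;R_1M_z\bigr),\qquad
\Rot[b]M=\bigl(ibM_z,\;\Re(i\bar bM_\perp)\bigr).
\]
The gyromagnetic ratio $\gamma\ne0$, the velocity $\vec v$, the diffusion tensor $D$, the field gradient $\vec G\in L^\infty(0,T;\R^3)$, the transmit profile $c^+(\vec r)$ and the pulse $p(t)$ are known. With coil sensitivities $c_j^-\in L^\infty(\Omega;\C)$, the \textbf{observations} are $\Cobs M_\perp(t)$, where
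\[
\Cobs f=\Bigl(\int_\Omega c_j^-f\,d\vec r\Bigr)_{j=1,\dots,N}.
\]

The \textbf{experiments} $J\in\{I,II,III\}$ are a $90^\circ$ pulse and two $180^\circ$--$\tau_J$--$90^\circ$ sequences, with $\tau_I=0<\tau_{II}<\tau_{III}<T$. For a constant $c_0^+>0$, the nominal pulses of duration $\varepsilon>0$ are\footnote{The amplitudes include the factor $\pi$ required by the flip angles. A $90^\circ$ pulse then turns $\mathbf e$ into $(i,0)$. The opposite sign, used in \cite{K25}, makes no difference for uniqueness.}
\[
\gamma c_0^+p^I_\varepsilon=\tfrac{\pi}{2\varepsilon}\mathbf 1_{[0,\varepsilon]},\qquad
\gamma c_0^+p^J_\varepsilon=\tfrac{\pi}{\varepsilon}\mathbf 1_{[0,\varepsilon]}
+\tfrac{\pi}{2\varepsilon}\mathbf 1_{[\tau_J+\varepsilon,\tau_J+2\varepsilon]},\quad J\in\{II,III\}.
\]
The pulses $p^J$ actually applied may deviate from these. We put $F^J(x)=\Cobs M_\perp$, where $M$ solves \eqref{BT} with $p=p^J$.

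\section{The forward problem}\label{sec:forward}

Fix a constant, symmetric, positive semidefinite $D_0$ and a point $\xr=(\Mr,R_{1,0},R_{2,0}^*)\in\X$ with constants $R_{1,0}>0$ and $R_{2,0}^*$. For $0<\rho<1$ we admit all models with
\begin{equation}\label{close}
\begin{gathered}
\vec v=D_0^{1/2}\hat v,\qquad D=D_0+D_0^{1/2}\hat DD_0^{1/2},\\
\max\bigl\{\varepsilon,\ \|p^J-p^J_\varepsilon\|_{L^1},\ \|c^+-c_0^+\|_{L^\infty},\ \|\hat v\|_{L^2(L^\infty)},\ \|\hat D\|_{L^\infty}\bigr\}\le\rho .
\end{gathered}
\end{equation}
This covers the smallness conditions of K1 and K2. Constants $C$ do not depend on $\rho$, on the model in \eqref{close}, or on the points of $\mathcal B_\rho(\xr)$ considered. We treat one experiment at a time and mostly omit $J$.

\subsection{The PDE in a frame that follows the pulses}
The matrix $\Rot[1]$ is skew symmetric, so
\[
Q_\varepsilon(t)=\exp\bigl(\varphi_\varepsilon(t)\Rot[1]\bigr),\qquad \varphi_\varepsilon(t)=\gamma c_0^+\int_0^tp_\varepsilon(s)\,ds,
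\]
is a rotation. Define $Q_0$ in the same way from the limiting angle $\varphi_0$. This angle is $\pi/2$ in experiment $I$; otherwise it is $\pi$ before $\tau_J$ and $3\pi/2$ afterwards. Then
\begin{equation}\label{Q}
Q_\varepsilon=Q_0\quad\text{outside }\ \Sigma_\varepsilon=[0,\varepsilon]\cup[\tau_J,\tau_J+2\varepsilon],\qquad|\Sigma_\varepsilon|\le3\rho .
\end{equation}
Since $Q_\varepsilon$ does not depend on $\vec r$, it commutes with diffusion and convection. Moreover $Q_\varepsilon'=\Rot[\gamma c_0^+p_\varepsilon]Q_\varepsilon$. In terms of $m=Q_\varepsilon^{-1}M$, problem \eqref{BT} therefore reads
\begin{equation}\label{toggled}
\partial_tm-\nabla\cdot(D_0\nabla m)+Km+Pm=R_1\Meq Q_\varepsilon^{-1}\mathbf e,\qquad m(0)=\Meq\mathbf e,
\end{equation}
with the bounded matrix function $K=Q_0^{-1}B_{\xr}Q_0$ and
\[
Pm=\Bigl(Q_\varepsilon^{-1}\bigl(B_x-\gamma\Rot[c^+p-c_0^+p_\varepsilon]\bigr)Q_\varepsilon-K\Bigr)m
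+\vec v\cdot\nabla m-\nabla\cdot\bigl((D-D_0)\nabla m\bigr).
\]

Let $H=L^2(\Omega;\R^3)$. As in \cite{K25}, the energy space $V$ is the closure of $C_c^\infty(\Omega;\R^3)$ in the norm $(\|m\|_H^2+\|D_0^{1/2}\nabla m\|_{L^2}^2)^{1/2}$. Set
\[
\mathbb V=C([0,T];H)\cap L^2(V),\qquad\mathbb W=L^1(H)+L^2(V^*).
\]
For $x\in\mathcal B_\rho(\xr)$, the matrix in the first term of $P$ has $L^1(L^\infty)$ norm at most $C\rho$. This follows from \eqref{close}, \eqref{Q} and $\|p_\varepsilon\|_{L^1}\le C$. By \eqref{close}, the other two terms map $L^2(V)$ into $L^1(H)$ and $L^2(V^*)$, respectively, with norm at most $\rho$. Hence
\begin{equation}\label{Psmall}
\|P\|_{\mathbb V\to\mathbb W}\le C\rho .
\end{equation}

It remains to solve the unperturbed problem
\begin{equation}\label{model}
\partial_tm-\nabla\cdot(D_0\nabla m)+Km=f,\qquad m(0)=a\in H.
\end{equation}
Its bilinear form is measurable in $t$, uniformly bounded on $V$, and bounded below by $\|m\|_V^2-C\|m\|_H^2$. For such forms and $f\in L^2(V^*)$, Lions' theorem \cite[Chapter XVIII]{DL} gives a unique solution in $L^2(V)\cap H^1(0,T;V^*)\subset\mathbb V$, and this solution satisfies the energy identity. Gronwall's inequality then yields $\|m\|_{\mathbb V}^2\le C(\|a\|_H^2+\|f\|_{\mathbb W}\|m\|_{\mathbb V})$. By density, \eqref{model} has a bounded solution operator $S:\mathbb W\times H\to\mathbb V$.

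\subsection{A perturbation result}
For instantaneous pulses, we define the reference state, the linearized state and the linearized data by
\begin{equation}\label{Lambda}
\begin{gathered}
M_\rf=Q_0S\bigl(R_{1,0}\Mr Q_0^{-1}\mathbf e,\ \Mr\mathbf e\bigr),\qquad
\dM=Q_0S\bigl(Q_0^{-1}g,\ h_0\mathbf e\bigr),\qquad\Lambda h=\Cobs\,\dM_\perp,\\
\text{where }\ g=\bigl(-h_2M_{\perp,\rf},\ R_{1,0}h_0-h_1(M_{z,\rf}-\Mr)\bigr).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop}
Let $\rho$ be sufficiently small, let \eqref{close} hold, and let $x,\tilde x\in\mathcal B_\rho(\xr)$. Then \eqref{BT} is uniquely solvable in $\mathbb V$, and for $1\le q<\infty$
\begin{equation}\label{key}
\|F(x)-F(\tilde x)-\Lambda(x-\tilde x)\|_{L^q(0,T)}\le C\rho^{1/q}\,\|x-\tilde x\|_{\X}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Psmall} and a Neumann series, the equation $m=S(f-Pm,a)$ has a unique solution $m=S_P(f,a)$, and $\|S_P-S\|\le C\rho$. This solves \eqref{toggled}, hence \eqref{BT}. Let $M,\tilde M$ be the solutions for $x,\tilde x$. Comparing \eqref{toggled} with \eqref{Lambda} and using \eqref{Q}, we get $\|\tilde M-M_\rf\|_{L^1(H)}\le C\rho$.

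Put $h=x-\tilde x$, and let $P$ belong to $x$. Subtracting the equations for $M$ and $\tilde M$ gives
\[
M-\tilde M=Q_\varepsilon S_P\bigl(Q_\varepsilon^{-1}\tilde g,\ h_0\mathbf e\bigr),\qquad
\tilde g=\bigl(-h_2\tilde M_\perp,\ R_1h_0-h_1(\tilde M_z-\tilde M^{eq})\bigr).
\]
We have $\|\tilde g-g\|_{L^1(H)}\le C\rho\|h\|_\X$ and $\|g\|_{L^\infty(H)}\le C\|h\|_\X$. With \eqref{Q}, this gives $\|Q_\varepsilon^{-1}\tilde g-Q_0^{-1}g\|_{L^1(H)}\le C\rho\|h\|_\X$. Comparison with \eqref{Lambda} now shows
\[
\|(M-\tilde M-\dM)(t)\|_H\le C\bigl(\rho+\mathbf 1_{\Sigma_\varepsilon}(t)\bigr)\|h\|_\X .
\]
Apply $\Cobs$ and take the $L^q$ norm.
\end{proof}

\subsection{Explicit form of the linearization}
The rotation $Q_0$ is piecewise constant, and $S$ produces functions that are continuous in time. Thus $M_\rf$ and $\dM$ are rotated by $\pi$ or $\pi/2$ at the pulse times and solve uncoupled equations in between. Their transversal parts vanish before $\tau_J$. With
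\[
\A_z=-\nabla\cdot(D_0\nabla\,\cdot\,)+R_{1,0},\qquad
\A_\perp=-\nabla\cdot(D_0\nabla\,\cdot\,)+R_{2,0}^*+i\gamma\,\vec r\cdot\vec G,
\]
we obtain
\begin{align}
(\partial_t+\A_z)\dM_z^J&=R_{1,0}h_0-h_1(M^J_{z,\rf}-\Mr)&&\text{on }(0,\tau_J),&\dM_z^J(0)&=-h_0,\label{linz}\\
(\partial_t+\A_\perp)\dM_\perp^J&=-h_2M^J_{\perp,\rf}&&\text{on }(\tau_J,T),&\dM_\perp^J(\tau_J)&=ia^J,\label{linp}
\end{align}
where $a^I=h_0$, and $a^J=\dM_z^J(\tau_J^-)$ for $J\in\{II,III\}$.

Define the sampled Fourier transform by
\[
(Ef)(t)=\Cobs\bigl(e^{-2\pi i\vec k(t)\cdot\vec r}f\bigr),\qquad\vec k(t)=\frac{\gamma}{2\pi}\int_0^t\vec G(s)\,ds .
\]
If $D_0=0$ and $\vec G=0$ on $(0,\tau_J)$, all equations are scalar ODEs. With $\bar\mu^J=1-2e^{-R_{1,0}\tau_J}$ for $J\ne I$ and $\bar\mu^I=1$, the reference states in \eqref{linz}, \eqref{linp} are
\[
M^J_{z,\rf}=(1-2e^{-R_{1,0}t})\Mr,\qquad
M^J_{\perp,\rf}=i\bar\mu^Je^{-R_{2,0}^*(t-\tau_J)-2\pi i\vec k(t)\cdot\vec r}\Mr .
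\]
Integration gives, for $t>\tau_J$,
\begin{equation}\label{explicit}
\Lambda^Jh=ie^{-R_{2,0}^*(t-\tau_J)}\Bigl(\bar\mu^J\bigl(Eh_0-(t-\tau_J)E[\Mr h_2]\bigr)+2\tau_Je^{-R_{1,0}\tau_J}E[\Mr h_1]\Bigr).
\end{equation}

\section{Uniqueness}\label{sec:uniq}

\subsection{Uniqueness and stability by perturbation}
We recover the first $n\in\{2,3\}$ components of $x$ from the first $n$ experiments. From now on $F$ and $\Lambda$ collect these experiments, and $\tau_*$ is the largest $\tau_J$ among them. The admissible increments are
\[
\X_3=\X\cap\Xpar^3,\qquad\X_2=\{h\in\X_3:\ h_2=0\}.
\]
As in \cite{K25}, we assume that $\vec G=0$ on $(0,\tau_*)$ and that, for a fixed $q\in[2,\infty]$,
\begin{equation}\label{CI}
\|f\|_{L^2(\Omega)}\le C_{\mathcal I}\|Ef\|_{L^q(0,T)}\qquad\text{for all }f\in\Xpar .
\end{equation}
We call the problem \emph{locally stable} if there are $\rho,C>0$ such that, for every model satisfying \eqref{close},
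\begin{equation}\label{stable}
\|x-\tilde x\|_\X\le C\|F(x)-F(\tilde x)\|_{L^q(0,T)}\qquad\text{for all }x,\tilde x\in\mathcal B_\rho(\xr)\text{ with }x-\tilde x\in\X_n .
\end{equation}
For $n=2$, this allows a common, spatially varying $R_2^*$ near $R_{2,0}^*$. K2 asserts \eqref{stable} for $n=2$ and every $D_0$, and K1 asserts it for $n=3$ and $D_0=0$. Both take $|\Mr|$ bounded away from zero and the unknown components of $x,\tilde x$ in $\Xpar$.

\begin{theorem}[local uniqueness and Lipschitz stability]\label{thm:stab}
Let $n\in\{2,3\}$, let $\vec G=0$ on $(0,\tau_*)$, and let \eqref{CI} hold.
\begin{itemize}
\item[(a)] The problem is locally stable if $\Lambda$ is injective on $\X_n$. For $q<\infty$ the converse holds as well.
\item[(b)] Suppose that
\begin{equation}\label{weighted}
E[\Mr f]\ne0\qquad\text{for all }f\in\Xpar\setminus\{0\},
\end{equation}
and let $\bar D$ be any symmetric positive semidefinite matrix. Then the problem with $D_0=\theta\bar D$ is locally stable for $\theta=0$, and for all $\theta>0$ apart from finitely many in each bounded interval. In particular, it is locally stable for all small $\theta$.
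\end{itemize}
\end{theorem}

\begin{proof}
(a) Both $Ef$ and $\partial_tEf$ are bounded by $C\|f\|_{L^2}$. By the Arzel\`a--Ascoli theorem, $E:L^2(\Omega)\to L^q(0,T)^N$ is compact. So \eqref{CI} makes the $L^2$ unit ball of $\Xpar$ totally bounded, and $\dim\Xpar<\infty$. Injectivity therefore implies $\|\Lambda h\|_{L^1}\ge c\|h\|_\X$ on $\X_n$, for some $c>0$. Estimate \eqref{key} with exponent $1$ gives
\[
T^{1-1/q}\|F(x)-F(\tilde x)\|_{L^q}\ge\|F(x)-F(\tilde x)\|_{L^1}\ge(c-C\rho)\|x-\tilde x\|_\X ,
\]
which is \eqref{stable} for small $\rho$. Conversely, let $h\in\X_n$, $\|h\|_\X=1$, $\Lambda h=0$ and $q<\infty$. For the nominal model with $\varepsilon=s$, estimate \eqref{key} gives $\|F(\xr+sh)-F(\xr)\|_{L^q}\le Cs^{1+1/q}$. As $s\to0$, this contradicts \eqref{stable}.

(b) First let $\theta=0$, $h\in\X_n$ and $\Lambda h=0$. On $(\tau_*,T)$, formula \eqref{explicit} with $J=I$ gives $Eh_0=tE[\Mr h_2]$. Inserting this into the other experiments yields
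\[
(e^{R_{1,0}\tau_J}-2)\,E[\Mr h_2]+2E[\Mr h_1]=0 .
\]
For $n=2$ we have $h_2=0$, and for $n=3$ we have this identity for two different $\tau_J$. In either case $E[\Mr h_2]$, $E[\Mr h_1]$ and $Eh_0$ vanish on $(\tau_*,T)$. They are continuous, and constant on $[0,\tau_*]$, so they vanish identically. By \eqref{weighted} and \eqref{CI}, $h=0$.

Now let $\theta$ vary. Denote by $L\ge0$ the selfadjoint Dirichlet realization of $-\nabla\cdot(\bar D\nabla\,\cdot\,)$, and put $(I_\theta f)(t)=\int_0^te^{-\theta(t-s)L}f(s)\,ds$. Iterating Duhamel's formula for \eqref{model} gives
\[
S(f,a)=\sum_{k\ge0}(-I_\theta K)^k\bigl(e^{-\theta tL}a+I_\theta f\bigr),\qquad f\in L^1(H).
\]
On the complexification of $H$, the operators $e^{-zL}$ are contractions, strongly continuous for $\Re z\ge0$ and holomorphic for $\Re z>0$. Hence $\|(I_\theta K)^k\|\le(T\|K\|_{L^\infty})^k/k!$ on $C([0,T];H)$, uniformly in $\Re\,\theta\ge0$. The sum is therefore continuous on this half-plane and holomorphic inside it. The same is true if $f$ depends on $\theta$ in this manner.

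We apply this to $M_\rf$ and then to $\dM$ in \eqref{Lambda}. It follows that the Gram determinant of $\Lambda$ on $\X_n$ is continuous for $\theta\ge0$ and real analytic for $\theta>0$. Since it is nonzero at $\theta=0$, its zeros cannot accumulate in $[0,\infty)$. Part (a) completes the proof.
\end{proof}

\begin{remark}\label{rem:generic}
Condition \eqref{weighted} follows from \eqref{CI} if $\Mr\ne0$ a.e.\ and $\Mr\Xpar\subseteq\Xpar$. This covers constant $\Mr$, as well as voxel spaces $\Xpar$ containing $\Mr$.

The condition is also generic under the hypotheses of K1 and K2 alone. Since $\Xpar$ is closed, their assertions are vacuous for small $\rho$ unless $\Mr$ and the constant $1$ belong to $\Xpar$. In that case the Gram determinant of $f\mapsto E[\Mr f]$ on $\Xpar$ is a polynomial in $\Mr$, and by \eqref{CI} it is nonzero at $\Mr=1$. So \eqref{weighted} holds for Lebesgue almost every real valued $\Mr\in\Xpar$.
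\end{remark}

\subsection{Linearized uniqueness from diffusion}\label{sec:diff}
Here the pulses are instantaneous, $\vec v=0$ and $\vec G\equiv\vec G_0$. In $\A_z$ and $\A_\perp$ we replace $D_0$ by a symmetric, uniformly positive definite $D\in L^\infty(\Omega;\R^{3\times3})$, and $R_{2,0}^*$ by any $R_{2,\rf}^*\in L^\infty(\Omega;\C)$. Then $\A_\perp$ is a bounded perturbation of a nonnegative selfadjoint operator with compact resolvent. So its spectrum is discrete and $e^{-t\A_\perp}$ is an analytic semigroup, cf.\ \cite{Kato}. Let $P_\ell$ be the Riesz projections of $\A_\perp^*$.\footnote{The real $2\times2$ operator matrix by which $P_\ell$ is defined in \cite{K25} represents $\A_\perp^*$.} In place of \eqref{CI}, we assume with \cite{K25} that
\begin{equation}\label{span}
\Xpar\subseteq\operatorname{span}\{P_\ell\overline{c_j^-}:\ \ell\in\mathbb N,\ j=1,\dots,N\}.
\end{equation}
This span consists of bounded functions, because in three dimensions the domain of $\A_\perp^*$ lies in $L^\infty(\Omega)$ \cite[Theorem 8.15]{GT}.

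\subsubsection{Recovery of an initial state}

\begin{lemma}[cf.\ \cite{JLPY,K25}]\label{lem:init}
Let $f\in L^2(\Omega;\C)$ and $\Cobs e^{-t\A_\perp}f=0$ on some interval $(0,\delta)$. Then $f\perp\Xpar$. In particular, $f=0$ if $f\in\Xpar$, which is K3.
\end{lemma}

\begin{proof}
By analyticity, the identity holds for all $t>0$. Taking Laplace transforms gives $\Cobs(z+\A_\perp)^{-1}f=0$ for large $\Re z$, hence on the whole resolvent set, which is connected. Integration around a pole gives $\Cobs P_\ell^*f=0$, that is, $\langle f,P_\ell\overline{c_j^-}\rangle=0$ for all $j$.
\end{proof}

\subsubsection{Recovery of $(\Meq,R_1,R_2^*)$}
K4 concerns the all-at-once formulation, in which the reference states need not solve the PDE. The kernel of the linearized forward operator consists of the solutions of \eqref{linz}, \eqref{linp} with $\Cobs\,\dM_\perp^J=0$ on $(\tau_J,T)$ for all three $J$. Since $h\in\X$ determines the states, we regard the kernel as a set of increments $h$.

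Write $u=M^I_{\perp,\rf}\in L^\infty(L^2(\Omega))$. As in K4, we assume for $J\in\{II,III\}$ that
\begin{equation}\label{refstates}
M^J_{\perp,\rf}(t)=\bar\mu^Ju(t-\tau_J),\qquad M^J_{z,\rf}(t)-\Mr=m_z^J(t)\,\Phi_z .
\end{equation}
Here the $\bar\mu^J$ are arbitrary constants, $m_z^J\in L^1(0,\tau_J)$, and $\Phi_z\in L^2(\Omega)$ is nonzero a.e. Also as in K4, we assume that for every eigenvalue $\lambda$ of $\A_z$
\begin{equation}\label{det}
\begin{gathered}
\alpha^{II}_\lambda\beta^{III}_\lambda\ne\alpha^{III}_\lambda\beta^{II}_\lambda,\qquad\text{where}\\
\alpha^J_\lambda=e^{-\lambda\tau_J}-\frac{R_{1,0}}{\lambda}(1-e^{-\lambda\tau_J})+\bar\mu^J,\qquad
\beta^J_\lambda=\int_0^{\tau_J}m_z^J(s)e^{-\lambda(\tau_J-s)}\,ds .
\end{gathered}
\end{equation}
The admissible increments of K4 are those with\footnote{The last two expressions are the ones that the operator $\mathbf E$ of \cite{K25} is introduced to encode.}
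\begin{equation}\label{adm}
h_2,\quad a^{II}-\bar\mu^{II}h_0,\quad a^{III}-\bar\mu^{III}h_0\ \in\ \Xpar .
\end{equation}

For $J\in\{II,III\}$ consider the shifted difference
\[
w(t)=\dM_\perp^J(t+\tau_J)-\bar\mu^J\dM_\perp^I(t),\qquad0<t<T-\tau_J .
\]
By \eqref{refstates}, the source terms in \eqref{linp} cancel, so that
\begin{equation}\label{shift}
w(t)=ie^{-t\A_\perp}(a^J-\bar\mu^Jh_0).
\end{equation}
Let $h$ be an admissible element of the kernel. Then $\Cobs w=0$, and Lemma~\ref{lem:init} gives $a^J=\bar\mu^Jh_0$. Testing \eqref{linz} with an eigenfunction $\phi$ of $\A_z$ for the eigenvalue $\lambda$ turns this into
\[
\alpha^J_\lambda\langle h_0,\phi\rangle+\beta^J_\lambda\langle\Phi_zh_1,\phi\rangle=0,\qquad J\in\{II,III\}.
\]
By \eqref{det} and completeness of the eigenfunctions, $h_0=h_1=0$. For any $h=(0,0,h_2)$, identity \eqref{shift} gives $w=0$, so the last two experiments only repeat the data of the first. By Duhamel's formula, these data are $-\Gamma h_2$, where
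\[
(\Gamma f)(t)=\int_0^t\Cobs e^{-(t-s)\A_\perp}\bigl(f\,u(s)\bigr)\,ds .
\]
This identifies the kernel.

To show injectivity of $\Gamma$, let $\Mr>0$ a.e.\ and put $(\Gamma_\infty f)(t)=i\Cobs e^{-t\A_\perp}(\Mr f)$. If $f\in\Xpar$ and $\Gamma_\infty f=0$, then Lemma~\ref{lem:init} gives $\int_\Omega\Mr|f|^2\,d\vec r=0$. So $\Gamma_\infty$ is injective on $\Xpar$. If $u(t)=ie^{-\kappa t}\Mr$ with $\kappa\in\C$, then $(\partial_t+\kappa)\Gamma f=\Gamma_\infty f$, and $\Gamma$ is injective too.

More generally, let
\begin{equation}\label{kappa}
u(t)=e^{-\kappa t}u_*(t),\qquad\kappa\in\R,\quad u_*\in C([0,T];L^2(\Omega)),\quad u_*(0)=i\Mr .
\end{equation}
The substitution $s=\sigma/\kappa$ and dominated convergence show that $\kappa\Gamma f\to\Gamma_\infty f$ in $L^2(0,T)^N$ as $\kappa\to\infty$. On a finite dimensional subspace of $\Xpar$, the Gram determinant of $\Gamma$ is thus nonzero for large $\kappa$. Being real analytic in $\kappa$, it has at most countably many zeros. By \eqref{span}, $\Xpar$ is the union of countably many such subspaces. We have arrived at the following result.

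\begin{theorem}[linearized uniqueness]\label{thm:lin}
Assume \eqref{span}, \eqref{refstates} and \eqref{det}, and restrict the linearized all-at-once operator to the increments \eqref{adm}.
\begin{itemize}
\item[(a)] Its kernel is $\{(0,0,h_2):\ h_2\in\Xpar,\ \Gamma h_2=0\}$. In particular, the increments of $\Meq$ and $R_1$ are always uniquely determined.
\item[(b)] Let $\Mr>0$ a.e. If $u(t)=ie^{-\kappa t}\Mr$, the operator is injective for every $\kappa\in\C$. If $u$ has the form \eqref{kappa} with fixed $u_*$, it is injective for all but countably many $\kappa\in\R$.
\end{itemize}
\end{theorem}

\begin{remark}
The reference states proposed in \cite{K25} are the Bloch ODE solutions
$u(t)=ie^{-(\tilde R+i\gamma\vec r\cdot\vec G_0)t}\Mr$ with a constant $\tilde R\in\C$.
For positive $\Mr$, part (b) covers every $\tilde R$ if $\vec G_0=0$. If $\vec G_0\ne0$, it covers all but countably many $\Re\tilde R$, with $\A_\perp$ and the imaginary part of $\tilde R$ held fixed. We do not know whether exceptional values actually occur for these states.
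\end{remark}

\appendix
\section{Counterexamples to the uncorrected statements}
Let $\Omega=(-\frac\pi2,\frac\pi2)^3$, $\vec G=0$, $q=2$, and let both reference relaxation rates be $1$. The Dirichlet eigenfunctions
\[
\phi_1=\cos r_1\cos r_2\cos r_3,\qquad\phi_2=\sin2r_1\cos r_2\cos r_3
\]
are even and odd in $r_1$, respectively. For unit diffusion, $\A_z\phi_j=\A_\perp\phi_j=\lambda_j\phi_j$ with $\lambda_1=4$, $\lambda_2=7$. In the first two examples $\xr\in\Xpar^3$, so the points $\xr+sh$ used in the proof of Theorem~\ref{thm:stab}(a) are admissible in K1 and K2.

\subsection{Exceptional reference densities in K1 and K2}
Take $D_0=0$, $\Mr=2+r_1$ and $\Xpar=\operatorname{span}\{1,\Mr\}$. The functions $1$, $\Mr$, $(\Mr)^2$ are linearly independent. So there are two bounded coil sensitivities with $E1=(1,0)$, $E\Mr=(0,1)$ and $E[(\Mr)^2]=0$. Then \eqref{CI} holds, but $\Lambda(0,\Mr,0)=0$ by \eqref{explicit}. By Theorem~\ref{thm:stab}(a), the conclusions of K1 and K2 fail.

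\subsection{Exceptional diffusion in K2}
Let $D_0$ be the identity, $\Mr=1$, $N=2$ and $c_j^-=\phi_j$. For $h=(0,h_1,0)$ we have $\Lambda^Ih=0$. Testing \eqref{linz} and \eqref{linp} with $\phi_j$ gives, for $t>\tau_{II}$,
\[
(\Lambda^{II}h)_j(t)=ie^{-\lambda_j(t-\tau_{II})}\int_\Omega h_1w_j\phi_j\,d\vec r,\qquad
w_j=\int_0^{\tau_{II}}e^{-\lambda_j(\tau_{II}-s)}\bigl(1-M_{z,\rf}(s)\bigr)\,ds .
\]
Each $w_j$ is even in $r_1$ and is the sum of a constant and an element of $H_0^1(\Omega)$. That element is nonzero for small $\tau_{II}$, because $M_{z,\rf}(s)\to-1$ in $L^2$ as $s\to0$. Hence $w_2$ is not constant, and the odd functions $\phi_2$ and $w_2\phi_2$ are linearly independent.

Choose a bounded odd $h_1$ with $\int h_1\phi_2=1$ and $\int h_1w_2\phi_2=0$, and put $\Xpar=\operatorname{span}\{1,h_1\}$. Then $E1=(8,0)$ and $Eh_1=(0,1)$, so \eqref{CI} and \eqref{weighted} both hold. Yet $\Lambda h=0$. Thus the exceptional values of $\theta$ in Theorem~\ref{thm:stab}(b) do occur.

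\subsection{Exceptional reference states in K4}
Besides \eqref{span}--\eqref{det} and a lower bound on $|\Phi_z|$, K4 asks of the reference states only that $\int_0^\infty u(t)e^{\lambda t}\,dt\ne0$ a.e.\ in $\Omega$ for every eigenvalue $\lambda$ of $\A_\perp$. With unit diffusion these eigenvalues are real, so $u(t)=e^{-t^2}\phi_2$ meets this requirement.

Take $N=1$, $c_1^-=\phi_1$, $\Xpar=\operatorname{span}\{\phi_1\}$, $\Mr=\Phi_z=\bar\mu^J=1$ and $m_z^J=-1$. Then \eqref{det} holds, since
\[
\alpha^{II}_\lambda\beta^{III}_\lambda-\alpha^{III}_\lambda\beta^{II}_\lambda=\tfrac2\lambda\bigl(e^{-\lambda\tau_{III}}-e^{-\lambda\tau_{II}}\bigr)\ne0 .
\]
However, $(\Gamma\phi_1)(t)$ is a multiple of $\int_\Omega\phi_1^2\phi_2\,d\vec r=0$. By Theorem~\ref{thm:lin}(a), the increment $(0,0,\phi_1)$ lies in the kernel.

\end{document}
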